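# Population sizes determine genealogies: an invariance principle for Lévy forests without the branching property

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider random populations in which no individual carries macroscopic weight and the total size is locally tight. Suppose that the descendants of every subpopulation, chosen without knowledge of the future, have a size whose one-dimensional laws are asymptotically those of a conservative continuous-state branching process. We prove that the genealogies then converge to the corresponding Lévy forest. We assume no independence, exchangeability or moments. The branching mechanism may be supercritical and may violate Grey's condition.

Sampled genealogies always converge. Gromov-vague convergence holds exactly in the case of unbounded variation, and local Gromov–Hausdorff–Prokhorov convergence holds exactly when Grey's condition is satisfied and extinction probabilities converge. Convergence in the sense of mass erasure follows from convergence of total progenies. We deduce an invariance principle for Galton–Watson forests with any conservative limit. We also show that voter model clusters converge to the Brownian continuum random tree in every dimension $d\ge2$, and that near-critical branching Brownian motion with absorption converges to Neveu's forest.

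## 1 Introduction

The scaling limit of a population model is usually found in two stages. One first proves that the size converges to a continuous-state branching process (CSBP). One then studies the family tree, by a separate and usually harder argument. In this paper we show that the second stage follows from the first, provided the first is known for arbitrary subpopulations.

For Galton–Watson processes, the first stage is due to Lamperti [L67] and Grimvall [Gr74]. The second began with the Brownian continuum random tree of Aldous [A93] and the Lévy trees of Le Gall, Le Jan and Duquesne [LL98, DL02, DL05]. Duquesne and Winkel [DW07, DW19] included supercritical forests under Grey's condition, which makes the limit locally compact. In [DW26] they introduced *mass erasure* and removed Grey's condition for (sub)critical forests. They also showed that, in this case, Gromov–Prokhorov convergence holds exactly for unbounded variation. Glückstad [G26] extended the deterministic theory of mass erasure to infinite measures, and announced a sequel on supercritical Galton–Watson forests without Grey's condition. That problem is our starting point.

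These invariance principles rely on subtrees being independent and identically distributed. Horton and Powell [HP26] obtain the Brownian tree for critical branching Markov processes of finite variance. Foutel-Rodier, Schertzer and Tourniaire [FST24] obtain stable genealogies at a fixed time from truncated moments. Both works retain the branching property. For lattice models, Cabezas, Fribergh, Holmes and Perkins [CFHP25] derive convergence of sampled spatial subtrees from convergence of the historical process, which already records ancestral lines.

Our main result, Theorem 2.3, uses no branching property, and its basic hypotheses concern sizes only. We give three applications.

- Theorem 2.5 treats Galton–Watson forests with any conservative limit and determines which topologies give convergence. It includes the supercritical case without Grey's condition.
- Theorem 2.6 gives the Gromov–Hausdorff–Prokhorov limit of the family tree of a voter model cluster, including in the critical dimension $d=2$. Earlier work on this genealogy includes Cox and Geiger [CG00] in high dimensions, and Banova's historical limit for $d>2$, cited in [CFHP25].
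- Theorem 2.7 gives the limit of the whole family tree of the branching Brownian motion studied by Berestycki, Berestycki and Schweinsberg [BBS13], who identified the ancestral partitions of a sample taken at one time.

We do not consider explosive limits or the spatial embedding of the trees.

Following marked subpopulations forwards in time is a familiar way to study ancestry. It is used in [BBS13], where different subpopulations are independent, and in [FSTT25], where it leads to a conjectured genealogy. Here we show that independence, and the structure at the level of single ancestors, are forced by the law of one subpopulation at a time.

Section 2 states the results, and Section 3 collects estimates on measured trees. Section 4 proves convergence of sampled genealogies. Section 5 passes to the Gromov-type topologies, and Section 6 treats the applications.

## 2 Main definitions and results

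### 2.1 Measured $\mathbb R$-trees and mass erasure

*Trees:* Let $(T,d,\rho)$ be a complete separable rooted $\mathbb R$-tree. We write $|\sigma|=d(\rho,\sigma)$ for the height of $\sigma$, $\sigma\wedge\tau$ for the most recent common ancestor, and $\theta_\sigma T$ for the subtree above $\sigma$. The closed and open balls around $\rho$ are $B_r$ and $B_r^\circ$. The tree is *discrete* if every $B_r$ is spanned by finitely many points.

Let $I_t$ be the set of connected components of $\{\sigma:|\sigma|>t\}$. Each $i\in I_t$ has a unique boundary point $\hat\imath$, its *base*, which has height $t$.

All measures $\mu$ on $T$ are finite on balls. We write $\mu^{\restriction R}$ for the restriction to $B_R$. For a closed rooted subtree $S$, we write $\Pr_S\mu$ for the image of $\mu$ under the nearest-point projection onto $S$.

A *$\lambda$-sample* from $\mu$ is a Poisson point process with intensity $\lambda\mu$. If $\mu$ is finite, list its points $\sigma_1,\dots,\sigma_p$ in uniformly random order. Their *ancestry matrix* is $(|\sigma_k\wedge\sigma_l|)_{k,l\le p}$, an element of $\bigsqcup_p\mathbb R^{p\times p}$. It determines the tree spanned by the sample.

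*Topologies:* We use the rooted Gromov–Prokhorov distance $d_{\rm GP}$ and the Gromov-vague distance
$$d_{\rm GV}(\mu,\mu')=\int_0^\infty e^{-r}\big(1\wedge d_{\rm GP}(\mu^{\restriction r},\mu'^{\restriction r})\big)\,dr .$$
For these two distances, a measured tree is identified with the closed span of the support of its measure, its *minimal* representative. The Gromov–Hausdorff–Prokhorov (GHP) distance retains the whole tree. The local GHP distance is obtained from it by the same integral. All four metric spaces are complete and separable, and convergence in a global distance implies convergence in its local version [LVW15, ALW16, ADH13].

*Mass erasure:* Following [G26], an infinite measure $\mu$ is *discretely infinite* if two conditions hold. First, $\{\sigma:\mu(\theta_\sigma T)=\infty\}$ is a discrete tree. Second, for each $r>0$, the subtrees $\theta_\sigma T$ of finite mass with $|\sigma|=r$ have a union of finite mass.

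For $\mu$ finite or discretely infinite and $h>0$, the subtree $R_{\mu,h}=\{\rho\}\cup\{\sigma:\mu(\theta_\sigma T)\ge h\}$ is discrete. The *$h$-mass erasure* of $\mu$ is the positive measure
$$\mathscr E_h\mu=\Pr\nolimits_{R_{\mu,h}}\mu+h\sum_{\sigma\in R_{\mu,h}}\big(\deg_{\rm out}(\sigma,R_{\mu,h})-1\big)\delta_\sigma \tag{2.1}$$
if $\mu(T)\ge h$, and is zero otherwise. We use two results of [DW26] on finite measures. The identity $\mathscr E_h\mu(\theta_\sigma T)=(\mu(\theta_\sigma T)-h)_+$ holds for all $\sigma$, and $\mathscr E_h$ is $d_{\rm GP}$-continuous (Theorem 4.21 there).

### 2.2 Populations and branching mechanisms

**Definition 2.1 (Population).** A *population* is a random discrete tree $T$ on a filtered probability space, together with weights $w_t(i)\ge0$ for $t\ge0$ and $i\in I_t$. The elements of $I_t$ are the *individuals* alive at time $t$. For $s\le t$, the *ancestor* of $i\in I_t$ at time $s$ is the element of $I_s$ containing it.

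Individuals alive at the same time carry distinct labels from a fixed countable set. We require $I_t$, the weights $w_t$ and the ancestor maps $I_t\to I_s$ to be progressively measurable in $t$. We also require $Z_t=\sum_{i\in I_t}w_t(i)$ to be locally bounded.

For $A\subseteq I_s$ and $t\ge s$, let $Z_t(A)$ be the total weight of the descendants of $A$ in $I_t$. For a measure $\alpha$ on $(0,\infty)$, put
$$\mu^\alpha=\int\alpha(dt)\sum_{i\in I_t}w_t(i)\,\delta_{\hat\imath}.$$
Lebesgue measure gives the *mass measure* $\mu$, while $\alpha=\delta_t$ gives the generation alive at time $t$.

*Branching mechanisms:* Throughout,
$$\psi(\lambda)=a\lambda+\beta\lambda^2+\int_{(0,\infty)}\big(e^{-\lambda z}-1+\lambda z1_{z<1}\big)\,\Pi(dz),$$
where $a\in\mathbb R$, $\beta\ge0$ and $\int(1\wedge z^2)\,\Pi(dz)<\infty$. We assume only that $\psi$ is *conservative*, that is, $\int_{0+}d\lambda/|\psi(\lambda)|=\infty$. The associated CSBP $Y$ is then finite at all times, and
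$$\mathbf E_y e^{-\lambda Y_t}=e^{-yu_t(\lambda)},\qquad \partial_tu_t=-\psi(u_t),\quad u_0(\lambda)=\lambda .$$

Put $D=\lim_{\lambda\to\infty}\psi(\lambda)/\lambda\in(-\infty,\infty]$ and $v_t=u_t(\infty)$. Unbounded variation means $D=\infty$. *Grey's condition* means that $\psi$ is eventually positive and $\int^\infty d\lambda/\psi(\lambda)<\infty$. We use the following standard facts [S68, Gy74, K14].

- **(F1)** For $t>0$, $u_t(\lambda)/\lambda\to e^{-Dt}$ as $\lambda\to\infty$. In particular, $Y_t\ge Y_0e^{-Dt}$.
- **(F2)** Grey's condition is equivalent to $v_t<\infty$ for some, and then all, $t>0$. In that case $D=\infty$ and $v$ is continuous.
- **(F3)** $\mathbf E_y\exp(-\int_0^RY_t\,dt)=e^{-yk_R}$, where $k'=1-\psi(k)$ and $k_0=0$. If $D>0$, then $k_R$ increases to the solution $\Phi$ of $\psi(\Phi)=1$. If $D\le0$, then $k_R\ge R$.
- **(F4)** $Y$ has no negative jumps, and the continuous part of its quadratic variation is $2\beta\int_0^tY_s\,ds$.

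### 2.3 The invariance principle

Consider a sequence of populations, with trees $T_n$, filtrations $(\mathcal F^n_t)$ and mass measures $\mu_n$. A sequence of sets $A_n\subseteq I_s^n$ is *adapted* if each $A_n$ is $\mathcal F_s^n$-measurable. We write $\Rightarrow$ for convergence in law. Our standing assumptions are the following.

**(A1)** $Z_0^n\Rightarrow\nu$, where $\nu$ is a probability measure on $(0,\infty)$. For every $t\ge0$, the variables $\sup_{s\le t}Z_s^n$ are tight, and $\max_iw_t^n(i)\to0$ in probability.

**(A2)** For all $0\le s<t$, all $\lambda>0$ and all adapted $A_n\subseteq I_s^n$,
$$\mathbb E\,e^{-\lambda Z_t^n(A_n)}-\mathbb E\,e^{-u_{t-s}(\lambda)Z_s^n(A_n)}\longrightarrow0 .$$

Two conclusions need an analogue of (A2), for extinction and for total progeny respectively. In both conditions, $s<t$ and the adapted sets $A_n\subseteq I_s^n$ are arbitrary.

**(Ext)** $\ \mathbb P(A_n\text{ has no descendant in }I_t^n)-\mathbb E\,e^{-v_{t-s}Z_s^n(A_n)}\to0$.

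**(Tot)** $\ \mathbb E\exp\big(-\int_s^\infty Z_r^n(A_n)\,dr\big)-\mathbb E\,e^{-\Phi Z_s^n(A_n)}\to0$.

**Theorem 2.2 (Convergence of samples).** *Assume (A1) and (A2). Let $\alpha$ be a finite measure on a bounded interval $(0,R]$. For every $\lambda>0$, the ancestry matrix of a $\lambda$-sample from $\mu_n^\alpha$ converges in law. The limit depends only on $(\nu,\psi,\lambda\alpha)$.*

The limit is described explicitly by the recursion (4.1).

**Theorem 2.3 (Invariance principle).** *Assume (A1) and (A2). In the following statements, $\mathbf F_{\nu,\psi}$ is a random minimal measured tree whose law depends only on $(\nu,\psi)$.*

*(i) If $D=\infty$, then $\mu_n\Rightarrow\mathbf F_{\nu,\psi}$ in the Gromov-vague topology. Moreover, $\mu_n^\alpha$ converges in law for $d_{\rm GP}$ for every $\alpha$ as in Theorem 2.2. If $D<\infty$, no subsequence of $(\mu_n)$ is Gromov-vaguely tight.*

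*(ii) $(T_n,\mu_n)\Rightarrow\mathbf F_{\nu,\psi}$ in the local GHP topology if and only if Grey's condition and (Ext) hold.*

*(iii) If $0<D\le\infty$ and (Tot) holds, then $\mathbf F_{\nu,\psi}$ is almost surely finite or discretely infinite, and $\mathscr E_h\mu_n\Rightarrow\mathscr E_h\mathbf F_{\nu,\psi}$ Gromov-vaguely for all $h>0$. If $D\le0$, then $(\mathscr E_h\mu_n)$ is not tight for any $h>0$.*

We call $\mathbf F_{\nu,\psi}$ the *Lévy forest*. The proof constructs it in part (i) for $D=\infty$, and in part (iii) for $0<D<\infty$. The convergence in (iii) is convergence in law in the sense of mass erasure, as defined in [G26].

Interleaving two sequences that satisfy our hypotheses gives a third. So every limit we obtain is automatically independent of the sequence, and we need not check this again. In particular, $\mathbf F_{\nu,\psi}$ agrees with the classical Lévy forest whenever the latter is known as the limit of such a sequence.

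**Example 2.4.** Neither the subpopulations in (A2) nor the small weights in (A1) can be dropped. Take the generation sizes of a critical Galton–Watson process of finite variance, and attach each generation to a single parent in the previous one. Then (A1) holds, and (A2) holds for $A_n=I_s^n$, but the limiting tree is a segment. Next, take a half-line carrying one individual of weight $Y_t$. This satisfies (A2), and all of (A1) except its last condition. ∘

### 2.4 Three applications

*Galton–Watson forests:* Let $\gamma_n\to\infty$ be integers, and let $\xi_1^n,\xi_2^n,\dots$ be independent copies of an offspring variable. Assume
$$\frac1n\sum_{k\le n\gamma_n}(\xi_k^n-1)\Rightarrow X_1,\qquad \mathbb E e^{-\lambda X_1}=e^{\psi(\lambda)}. \tag{2.2}$$
Start a forest from $\lfloor yn\rfloor$ ancestors, where $y>0$. Represent each individual by an edge of length $1/\gamma_n$ and weight $1/n$, and join the ancestors at the root. By Grimvall's theorem ([Gr74], [DL02, Theorem 2.1.1]), (2.2) is equivalent to Skorokhod convergence of $Z^n$ to the $\psi$-CSBP.

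**Theorem 2.5 (Galton–Watson forests).** *Under (2.2), the conclusion of Theorem 2.2 holds. The forests converge in law to $\mathbf F_{\delta_y,\psi}$*

- *in the sense of mass erasure if and only if $D>0$;*
- *Gromov-vaguely if and only if $D=\infty$;*
- *in the local GHP topology if and only if Grey's condition holds and $\mathbb P(Z_t^n=0)\to e^{-yv_t}$ for all $t>0$.*

The (sub)critical cases correspond to the results of [DW26], and the last item to those of [DL02, DW19]. The first two items cover all conservative supercritical mechanisms, including those of infinite mean.

*The voter model:* Each site of $\mathbb Z^d$ copies the opinion of a uniformly chosen neighbour at rate one. The individuals are the sites holding opinion 1. When $x$ copies $x'$, any individual at $x$ dies, and any individual at $x'$ has a child at $x$. Let $(\mathcal T,d_{\mathcal T})$ be the family tree started from one individual, with distances measured in time, and let $\ell_{\mathcal T}$ be its length measure.

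For $d=2$, put $m_n=n/\log n$ and $\beta_2=\pi$. For $d\ge3$, put $m_n=n$, and let $\beta_d$ be the escape probability of simple random walk. Let $\mathbf N$ be the excursion measure of the measured Lévy tree with $\psi(\lambda)=\beta_d\lambda^2$, which is the Brownian continuum random tree.

**Theorem 2.6 (Voter model clusters).** *Let $d\ge2$. Conditionally on survival to time $n$, the tree $(\mathcal T,n^{-1}d_{\mathcal T},(nm_n)^{-1}\ell_{\mathcal T})$ converges in law in the GHP topology. The limit has law $\mathbf N(\,\cdot\mid\text{height}>1)$.*

*Branching Brownian motion with absorption:* Put $\ell=\log n$, $L=(\ell+3\log\ell)/\sqrt2$ and $c=(2-\pi^2/L^2)^{1/2}$. Particles move as Brownian motions with drift $-c$, split in two at rate one, and are killed at $0$. Measure time in units of $\ell^3$, and write $x_i(t)$ for the positions. Set
$$w_t^n(i)=\frac{e^{cx_i(t)}\sin(\pi x_i(t)/L)}{n\ell^2}\,1_{x_i(t)\le L},\qquad V_t^n=\frac1{n\ell^3}\sum_ie^{cx_i(t)} .$$
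Proposition 1 of [BBS13] provides a constant $a_0$ with the following property. If $Z_0^n$ converges in law on $[0,\infty)$ and $V_0^n\to0$ in probability, then $Z^n$ converges in finite-dimensional distributions to the CSBP with Neveu's mechanism $\psi(\lambda)=a_0\lambda+2\pi^2\lambda\log\lambda$. This mechanism has infinite mean and violates Grey's condition.

**Theorem 2.7 (Neveu's forest).** *Suppose that $Z_0^n\Rightarrow\nu$ with $\nu(\{0\})=0$, and that $V_0^n\to0$ in probability. Then the weighted family tree of this particle system converges in law to $\mathbf F_{\nu,\psi}$ in the Gromov-vague topology.*

### 2.5 Techniques

*Independence:* If two processes and their sum are all $\psi$-CSBPs in one filtration, then the two evolve independently. Hence (A2) makes disjoint subpopulations asymptotically independent. The argument is in the spirit of Watanabe's martingale characterization of Poisson processes.

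*Random partitions:* This says nothing directly about single ancestors, whose weights vanish. We therefore split a generation at random into many classes. The finitely many ancestors of a sample fall into different classes with high probability, so information about classes becomes information about ancestors. The same device gives a comparison lemma resembling Rényi's characterization of Poisson processes by avoidance probabilities.

*Sampling:* Poisson samples then approximate the trees in each topology. Describing a CSBP genealogy by nested subordinators is due to Bertoin and Le Gall [BL00], and Poisson sampling of Lévy trees appears in [DL02, DW07]. The cut-off in Lemma 3.4 adapts the one in [G26].

## 3 Measures and topologies

For nonnegative random variables, write $X_{n,p}\rightsquigarrow0$ if $\lim_{p\to\infty}\limsup_{n\to\infty}\mathbb E[1\wedge X_{n,p}]=0$. The role of $p$ will usually be played by $\lambda$ or $R$.

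### 3.1 Approximation by samples

**Lemma 3.1.** *Let $X_n$ and $X_{n,p}$ take values in a complete separable metric space. Suppose that $X_{n,p}\Rightarrow X^{(p)}$ for each $p$, and that $d(X_n,X_{n,p})\rightsquigarrow0$. Then $X_n$ and $X^{(p)}$ converge in law to a common limit.*

*Proof.* The laws of the $X^{(p)}$ are Cauchy for the Prokhorov metric, so they converge. The triangle inequality gives the same limit for $X_n$. ∎

**Lemma 3.2.** *Let $(T_n,\mu_n)$ be random finitely measured trees with tight total masses. Suppose that*

*(a) for each $\lambda$, the ancestry matrix of a $\lambda$-sample converges in law;*

*(b) for each $\varepsilon>0$ there is $N$ such that, for large $n$ and with probability at least $1-\varepsilon$, some $N$ sets of diameter at most $\varepsilon$ cover all but $\varepsilon$ of the mass.*

*Let $\hat\mu_{n,\lambda}$ give mass $1/\lambda$ to each sample point. Then $d_{\rm P}(\mu_n,\hat\mu_{n,\lambda})\rightsquigarrow0$, and $\mu_n$ converges in law for $d_{\rm GP}$.*

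*Proof.* On the event in (b), make the sets disjoint and Borel. Call them $C_1,\dots,C_N$, and let $C_0$ be the remainder. Put $\Delta=\sum_{l=0}^N|\hat\mu_{n,\lambda}(C_l)-\mu_n(C_l)|$. Then $d_{\rm P}(\mu_n,\hat\mu_{n,\lambda})\le\varepsilon+\Delta$. By Cauchy–Schwarz, the conditional mean of $\Delta$ is at most $((N+1)\mu_n(T_n)/\lambda)^{1/2}$. This proves the first claim.

The isometry class of $\hat\mu_{n,\lambda}$ is a continuous function of the ancestry matrix, so Lemma 3.1 gives the second claim. ∎

### 3.2 Cut-off estimates for mass erasure

Put $\varphi_r(\sigma)=(r-|\sigma|)_+$. For two measures on the same tree, let
$$\|\mu-\mu'\|_r=\sup\{|\mu(f)-\mu'(f)|:\ f\text{ is 1-Lipschitz},\ |f|\le\varphi_r\}.$$

**Lemma 3.3.** *For $r>1$,*
$$d_{\rm GV}(\mu,\mu')\le\|\mu-\mu'\|_r^{1/2}\big(2+(\mu+\mu')(B_r^\circ)\big)+e^{1-r}.$$

*Proof.* We may suppose $\|\mu-\mu'\|_r\le\varepsilon^2$ with $0<\varepsilon<1$. Let $s\le r-1$, and let $C\subseteq B_s$ be closed. Testing against $(\varepsilon-d(\cdot,C))_+$ gives $\mu'(C)\le\mu(C^\varepsilon)+\varepsilon$, where $C^\varepsilon$ is the $\varepsilon$-neighbourhood. The same holds with the measures exchanged. Hence
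$$d_{\rm P}(\mu^{\restriction s},\mu'^{\restriction s})\le2\varepsilon+(\mu+\mu')(s<|\sigma|\le s+\varepsilon).$$
Integrate over $s\le r-1$ against $e^{-s}ds$. ∎

For $0<r<R$, define
$$W_\mu(r)=\mu(B_r)+\sum_{i\in I_r}(1\wedge\mu(i)),\qquad \Gamma_\mu(r,R)=\sum_{i\in I_r}\big(e^{-\mu(i\cap B_R)}-e^{-\mu(i)}\big).$$
The function $W_\mu$ is nondecreasing, because $x\mapsto1\wedge x$ is subadditive.

**Lemma 3.4.** *Suppose that $W_\mu$ is finite everywhere. Then $\mu$ is finite or discretely infinite. Moreover, for $h>0$:*

*(i) $R_{\mu,h}\cap B_r$ has at most $(1\vee h)W_\mu(r)/h$ leaves, and $\mathscr E_h\mu(B_r^\circ)\le(1\vee h)W_\mu(r)$;*

*(ii) $\|\mathscr E_h\mu-\mathscr E_h(\mu^{\restriction R})\|_r\le2re^h\,\Gamma_\mu(r,R)$.*

*Proof.* Finitely many elements of $I_r$ have infinite mass, and the masses of the others are summable. A point of $B_r$ therefore has infinite mass above it exactly when it lies below one of finitely many bases. Both requirements for a discretely infinite measure follow.

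Consider the finite measure
$$\tilde\mu=\mu^{\restriction r}+\sum_{i\in I_r}(h\wedge\mu(i))\,\delta_{\hat\imath},$$
whose mass is at most $(1\vee h)W_\mu(r)$. For $\sigma\in B_r$, the numbers $\tilde\mu(\theta_\sigma T)$ and $\mu(\theta_\sigma T)$ are either equal or both at least $h$. Thus $R_{\tilde\mu,h}=R_{\mu,h}\cap B_r$.

If $\hat\imath\notin R_{\mu,h}$, then $\mu(i)<h$, and $i$ has the same projection as its base. If $\hat\imath\in R_{\mu,h}$, neither $i$ nor its base projects into $B_r^\circ$. By (2.1), $\mathscr E_h\mu=\mathscr E_h\tilde\mu$ on $B_r^\circ$. The subtrees above distinct leaves of $R_{\tilde\mu,h}$ are disjoint, and each has $\tilde\mu$-mass at least $h$. This proves (i).

Let $\tilde\mu'\le\tilde\mu$ be the same cut-off applied to $\mu^{\restriction R}$. For $x\ge x'$ we have $h\wedge x-h\wedge x'\le e^h(e^{-x'}-e^{-x})$. Hence $(\tilde\mu-\tilde\mu')(T)\le e^h\Gamma_\mu(r,R)$.

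For a finite measure $m$ on $B_r$ and a 1-Lipschitz function $f$, Fubini's theorem gives
$$m(f)=f(\rho)m(T)+\int f'(\sigma)\,m(\theta_\sigma T)\,\ell_T(d\sigma).$$
Here $\ell_T$ is the length measure and $f'$ is the derivative away from the root. Apply this to $\mathscr E_h\tilde\mu$ and $\mathscr E_h\tilde\mu'$. Since $x\mapsto(x-h)_+$ is 1-Lipschitz,
$$\|\mathscr E_h\tilde\mu-\mathscr E_h\tilde\mu'\|_r\le r(\tilde\mu-\tilde\mu')(T)+\int|\sigma|\,(\tilde\mu-\tilde\mu')(d\sigma)\le2r(\tilde\mu-\tilde\mu')(T).\qquad∎$$

**Lemma 3.5.** *Let $\mu_n\Rightarrow\mu$ Gromov-vaguely. Suppose that, for every $r$, the variables $W_{\mu_n}(r)$ are finite and tight, and $\Gamma_{\mu_n}(r,R)\rightsquigarrow0$. Then $\mu$ is almost surely finite or discretely infinite, and $\mathscr E_h\mu_n\Rightarrow\mathscr E_h\mu$ for every $h>0$.*

*Proof.* We first show that, for a deterministic convergent sequence,
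$$\sum_{i\in I_r}(1\wedge\mu(i))\le\liminf_nW_{\mu_n}(r+1). \tag{3.1}$$
Embed the trees in one space, with a common root, so that the measures converge vaguely [ALW16, Proposition 4.1]. Take compact subsets $K_1,\dots,K_p$ of distinct elements of $I_r$. Choose $\eta\in(0,1)$ such that all their points have height above $r+\eta$. Let $K_l^n$ consist of the points of $T_n$ at distance less than $\eta/3$ from $K_l$. Then $\liminf_n\mu_n(K_l^n)\ge\mu(K_l)$.

Points of these sets have height above $r+2\eta/3$. Points from different sets have their common ancestor below that height. So the sets are disjoint, and no two meet the same element of $I_{r+1}^n$. Subadditivity gives $\sum_l1\wedge\mu_n(K_l^n)\le W_{\mu_n}(r+1)$, and (3.1) follows by inner regularity.

Skorokhod's representation, (3.1) and Fatou's lemma show that $W_\mu$ is almost surely finite. Thus Lemma 3.4 applies to $\mu$, and $\Gamma_\mu(r,R)\to0$ as $R\to\infty$ by dominated convergence.

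For all but countably many $R$, we have $\mu_n^{\restriction R}\Rightarrow\mu^{\restriction R}$ for $d_{\rm GP}$. Hence $\mathscr E_h(\mu_n^{\restriction R})\Rightarrow\mathscr E_h(\mu^{\restriction R})$. Lemmas 3.3 and 3.4 give $d_{\rm GV}(\mathscr E_h\mu_n,\mathscr E_h(\mu_n^{\restriction R}))\rightsquigarrow0$, and also $\mathscr E_h(\mu^{\restriction R})\to\mathscr E_h\mu$ almost surely. Apply Lemma 3.1. ∎

## 4 From subpopulations to samples

We assume (A1) and (A2) throughout Sections 4 and 5. A convergence that holds for every adapted sequence holds uniformly over adapted choices. In particular, it remains valid for choices that use additional independent randomness.

### 4.1 Independence of subpopulations

Let $(\mathcal G_t)$ be a filtration satisfying the usual conditions. A nonnegative adapted càdlàg process $Y$ is a *$\mathcal G$-CSBP* if $\mathbb E[e^{-\lambda Y_t}\mid\mathcal G_s]=e^{-u_{t-s}(\lambda)Y_s}$ for all $s<t$ and $\lambda>0$.

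**Lemma 4.1 (Additivity forces independence).** *Suppose that $Y^1,\dots,Y^K$ and all sums $Y^k+Y^l$ with $k\ne l$ are $\mathcal G$-CSBPs. Then, given $\mathcal G_0$, the $Y^l$ are independent $\psi$-CSBPs.*

*Proof.* Fix $t$. For $\lambda>0$, the process $M^{l,\lambda}_s=\exp(-u_{t-s}(\lambda)Y_s^l)$, $s\le t$, is a bounded positive martingale. Taking logarithms shows that $Y^l$ is a $\mathcal G$-semimartingale.

The properties in (F4) depend only on the law of the path, so they hold for $Y^k$, $Y^l$ and $Y^k+Y^l$. Polarization gives $[Y^k,Y^l]^c=0$ for $k\ne l$. By Itô's formula,
$$[M^{k,\lambda},M^{l,\lambda'}]_s=\sum_{0<r\le s}\Delta M_r^{k,\lambda}\,\Delta M_r^{l,\lambda'} .$$
Every term is nonnegative, because neither martingale jumps upwards.

Take $\lambda=\lambda'$. The product $M^{k,\lambda}M^{l,\lambda}$ is a martingale, since $Y^k+Y^l$ is a $\mathcal G$-CSBP. So the bracket has mean zero, and $Y^k$ and $Y^l$ almost surely have no common jump. The bracket therefore vanishes for all $\lambda,\lambda'$.

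Repeated integration by parts now shows that $\prod_lM^{l,\lambda_l}$ is a local martingale for any $\lambda_1,\dots,\lambda_K$. It is bounded, so
$$\mathbb E\big[e^{-\sum_l\lambda_lY_t^l}\mid\mathcal G_s\big]=e^{-\sum_lu_{t-s}(\lambda_l)Y_s^l}.$$
This is the transition kernel of $K$ independent CSBPs. ∎

Fix $s<t$ and a finite measure $\alpha$ on $(s,t]$. For $A\subseteq I_s^n$, put $J^n(A)=\int Z_r^n(A)\,\alpha(dr)$. Let $q_y$ be the law of $(Y_{t-s},\int Y_{r-s}\,\alpha(dr))$ under $\mathbf P_y$. By the branching property, $(q_y)_{y\ge0}$ is a weakly continuous convolution semigroup on $[0,\infty)^2$.

**Proposition 4.2.** *Let $A_n^1,\dots,A_n^K\subseteq I_s^n$ be disjoint and adapted. For every bounded continuous $F$,*
$$\mathbb E\Big[F\big((Z_t^n(A_n^l),J^n(A_n^l))_{l\le K}\big)\,\Big|\,\mathcal F_s^n\Big]-\Big(\bigotimes_{l\le K}q_{Z_s^n(A_n^l)}\Big)(F)\longrightarrow0\quad\text{in }L^1 .$$

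*Proof.* First, (A2) implies its conditional form
$$\mathbb E[e^{-\lambda Z_t^n(A_n)}\mid\mathcal F_s^n]-e^{-u_{t-s}(\lambda)Z_s^n(A_n)}\longrightarrow0\quad\text{in }L^1 .$$
Indeed, the difference vanishes when $A_n$ is empty. Replace $A_n$ by $\emptyset$ outside the event where the difference is positive, and apply (A2). Then do the same for the event where it is negative.

It suffices to prove the proposition after multiplying by an arbitrary $\mathcal F_s^n$-measurable indicator $\chi_n$ and taking expectations. Passing to a subsequence, assume that $(\chi_n,(Z_s^n(A_n^l))_l)$ converges in law to $(\chi,(y_l)_l)$.

Let $Q\subseteq[s,\infty)$ be countable and dense, with $s\in Q$. Along a further subsequence, $\chi_n$ and all the $Z_r^n(A_n^l)$ with $r\in Q$ converge jointly in law to $\chi$ and $Y_r^l$. At each time $r\in Q$, apply the conditional form of (A2) to the descendants of $A_n^l$, and to those of $A_n^k\cup A_n^l$. Test against bounded continuous functions of the past. This shows that $Y^l$ and $Y^k+Y^l$ satisfy the CSBP identity on $Q$, in the filtration generated by $\chi$ and all the coordinates.

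In particular, each $Y^l$ has the law of a CSBP restricted to $Q$, so it extends to a càdlàg process. Right-continuity extends the identities to all times and to the usual augmentation of the filtration. By Lemma 4.1, given $(\chi,(y_l)_l)$, the $Y^l$ are independent CSBPs started from the $y_l$ at time $s$. Since $Q$ may contain any prescribed finite set, all finite-dimensional distributions converge to this limit along the first subsequence.

Finally, replace $J^n(A)$ by $\int(M\wedge Z_r^n(A))\,\alpha(dr)$. Mixed moments of these bounded variables, multiplied by bounded continuous functions of finitely many coordinates, converge by Fubini's theorem and dominated convergence. So the truncated integrals converge jointly with the coordinates. Tightness of $\sup_{r\le t}Z_r^n$ allows us to let $M\to\infty$. ∎

### 4.2 The ancestors of a sample

Let $\alpha$ be finite on $(0,R]$, and take a 1-sample from $\mu_n^\alpha$. Fix a grid $0=t_0<\dots<t_k=R$. We assign *types* to individuals by backward recursion. Every individual at time $t_k$ has the empty type. The type of $i\in I_{t_j}^n$ is the multiset consisting of

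- one symbol $*$ for each sample point in $i$ with height in $(t_j,t_{j+1}]$;
- the nonempty types of the descendants of $i$ at time $t_{j+1}$.

Thus the nonempty types at time $t_j$ lie in a countable set $C_j$. Here $C_k=\emptyset$, and $C_j$ consists of the nonempty finite multisets on $C_{j+1}\cup\{*\}$.

Write $\operatorname{Poi}(\pi)$ for the law of a Poisson multiset with finite intensity $\pi$. We define finite measures $\pi_j$ on $C_j$, starting from $\pi_k=0$. Take the semigroup $(q_y)$ associated with $s=t_j$, $t=t_{j+1}$ and the restriction of $\alpha$ to $(s,t]$. Let $(b_1,b_2)$ be its drift and $\Lambda$ its Lévy measure. Identifying elements with singleton multisets, set
$$\pi_j=b_1\pi_{j+1}+b_2\delta_*+\int\Lambda(dz)\,\operatorname{Poi}(z_1\pi_{j+1}+z_2\delta_*)\big|_{C_j}. \tag{4.1}$$
This measure is finite because $\int(1\wedge|z|)\,\Lambda(dz)<\infty$. By the Lévy–Itô decomposition,
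$$p_y:=\int q_y(dz)\,\operatorname{Poi}(z_1\pi_{j+1}+z_2\delta_*)$$
is the law of the union, with multiplicities, of a $\operatorname{Poi}(y\pi_j)$ collection of multisets.

Write $[K]=\{1,\dots,K\}$. For $g:I_{t_j}^n\to[K]$, let $w^g$ be the image of the weights under $g$. Let $\Xi_j^g$ be the multiset of pairs $(g(i),\text{type of }i)$, taken over individuals of nonempty type.

**Proposition 4.3 (Ancestors are asymptotically Poisson).** *For all $j$ and $K$,*
$$\sup_g\ \mathbb E\,\big\|\mathbb P(\Xi_j^g\in\cdot\mid\mathcal F_{t_j}^n)-\operatorname{Poi}(w^g\otimes\pi_j)\big\|_{\rm TV}\longrightarrow0,$$
*where the supremum is over $\mathcal F_{t_j}^n$-measurable maps $g:I_{t_j}^n\to[K]$.*

*Proof.* The case $j=k$ is trivial. Assume the statement for $j+1$ and all $K$. Put $s=t_j$ and $t=t_{j+1}$.

*Step 1: merged types.* Let $A^l=g^{-1}(l)$, and let $\eta^g(l)$ be the union of the types of all members of $A^l$. We claim that
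$$\sup_g\ \mathbb E\,\Big\|\mathbb P(\eta^g\in\cdot\mid\mathcal F_s^n)-\bigotimes_lp_{w^g(l)}\Big\|_{\rm TV}\longrightarrow0. \tag{4.2}$$

Given $\mathcal F_t^n$, the numbers of symbols $*$ in the $\eta^g(l)$ are independent Poisson variables with means $J^n(A^l)$. They are also independent of the types at time $t$. Apply the induction hypothesis to the composition of $g$ with the ancestor map $I_t^n\to I_s^n$. Uniformly in $g$, the conditional law of $\eta^g$ given $\mathcal F_t^n$ is then within $o(1)$, in expected total variation, of
$$\bigotimes_l\operatorname{Poi}\big(Z_t^n(A^l)\,\pi_{j+1}+J^n(A^l)\,\delta_*\big).$$

The probability that this law gives to a fixed outcome is a bounded continuous function of the variables $Z_t^n(A^l)$ and $J^n(A^l)$. Proposition 4.2 therefore gives (4.2) for each single outcome. The outcomes form a countable set, the laws $p_y$ are tight for bounded $y$, and $Z_s^n$ is tight. This proves (4.2).

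*Step 2: separating the individuals.* Attach independent uniform variables $U_i\in[H]$ to the labels, independently of everything else. Put $g'=(g,U)$. By uniformity, (4.2) applies to $g'$ conditionally on $U$.

Given an array $(\eta(l,u))_{l\le K,u\le H}$ of multisets, let $G(\eta)$ be the multiset of pairs $(l,\eta(l,u))$ over its nonempty entries. If $U$ is injective on the individuals of nonempty type, then $G(\eta^{g'})=\Xi_j^g$. The number of such individuals is at most the sample size $N_n$. Hence
$$\mathbb P\big(G(\eta^{g'})\ne\Xi_j^g\big)\le\mathbb E[1\wedge N_n^2/H]. \tag{4.3}$$

Now realize the law $\bigotimes_{l,u}p_{w^{g'}(l,u)}$ by placing an independent $\operatorname{Poi}(w^{g'}(l,u)\pi_j)$ collection in each cell and merging it. If we forget $u$ before merging, we obtain a multiset with law $\operatorname{Poi}(w^g\otimes\pi_j)$. This multiset equals the image of the merged array under $G$, unless some cell receives two elements. The conditional probability of that event is at most $\pi_j(C_j)^2\sum_{l,u}w^{g'}(l,u)^2$. Averaging over $U$ gives
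$$\mathbb E_U\sum_{l,u}w^{g'}(l,u)^2\le\frac{(Z_s^n)^2}H+Z_s^n\max_iw_s^n(i). \tag{4.4}$$

The variables $N_n$ and $Z_s^n$ are tight, and the largest weight vanishes in probability. Combine (4.2)–(4.4), let $n\to\infty$, and then let $H\to\infty$. ∎

*Proof of Theorem 2.2.* Absorb $\lambda$ into $\alpha$. By Proposition 4.3 with $j=0$ and $K=1$, the multiset of nonempty types at time $0$ converges in law to $\int\nu(dy)\operatorname{Poi}(y\pi_0)$.

For sample points $\sigma,\tau$, possibly equal, replace $|\sigma\wedge\tau|$ by the largest $t_j$ such that both lie in one element of $I_{t_j}^n$. Use $0$ if there is no such time. Each entry of the ancestry matrix changes by at most the mesh of the grid. Up to the uniformly random ordering, the new matrix is a function of the types at time $0$, so it converges in law. Let the mesh tend to zero and apply Lemma 3.1. ∎

### 4.3 Avoidance probabilities

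Let $\alpha$ be finite on $(s,R]$. Define $\kappa_s(\alpha)$ by $\mathbf E_y\exp(-\int Y_{r-s}\,\alpha(dr))=e^{-y\kappa_s(\alpha)}$. If $\alpha$ is carried by $(t,R]$ with $t>s$, the Markov property gives
$$\kappa_s(\alpha)=u_{t-s}(\kappa_t(\alpha)). \tag{4.5}$$
Let $S_n(s,\alpha)$ be the set of elements of $I_s^n$ hit by a 1-sample from $\mu_n^\alpha$. Proposition 4.3, with grid $\{0,s,R\}$, gives
$$\#S_n(s,\alpha)\Rightarrow\text{a Poisson variable with random mean }\kappa_s(\alpha)Y_s,\qquad Y_0\sim\nu. \tag{4.6}$$

Say that random sets $S_n\subseteq I_s^n$ have *rate* $c$ if, for all adapted $A_n\subseteq I_s^n$,
$$\mathbb P(S_n\cap A_n=\emptyset)-\mathbb Ee^{-cZ_s^n(A_n)}\to0 .$$
By Proposition 4.2, the sets $S_n(s,\alpha)$ have rate $\kappa_s(\alpha)$.

**Lemma 4.4.** *Suppose that $S_n$ has rate $c<\infty$, that $S_{n,p}\subseteq S_n$ has rate $c_p$, and that $c_p\to c$. Then $\#S_n$ is tight, and $\lim_p\limsup_n\mathbb P(S_{n,p}\ne S_n)=0$.*

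*Proof.* Split $I_s^n$ into $H$ classes by independent uniform choices. Applying the rate assumption to one class, and then Jensen's inequality, gives
$$\mathbb E(1-1/H)^{\#S_n}\ge\mathbb Ee^{-cZ_s^n/H}-o(1).$$
Taking $H$ large proves tightness.

If $S_{n,p}\ne S_n$, then either two elements of $S_n$ share a class, or some class meets $S_n$ and avoids $S_{n,p}$. Therefore
$$\mathbb P(S_{n,p}\ne S_n)\le\mathbb E\big[1\wedge(\#S_n)^2/H\big]+H\,\mathbb E\big[1\wedge|c-c_p|Z_s^n\big]+o(1).$$
Let $n$, $p$ and $H$ tend to infinity, in that order. ∎

## 5 Convergence in the Gromov setting

### 5.1 Gromov-vague convergence

*Proof of Theorem 2.3(i).* Let $D=\infty$, and let $\alpha$ be finite on $(0,R]$. We apply Lemma 3.2 to $\mu_n^\alpha$. Condition (a) is Theorem 2.2.

To check (b), fix $\delta>0$ and an integer $j\ge0$. Let $\alpha_j$ be the restriction of $\alpha$ to $((j+1)\delta,(j+2)\delta]$. For $\lambda\ge1$, (4.5), Jensen's inequality and (F1) give
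$$\kappa_{j\delta}(\lambda\alpha_j)\le u_\delta\big(\lambda\kappa_{(j+1)\delta}(\alpha_j)\big)=o(\lambda).$$
By (4.6), $\#S_n(j\delta,\lambda\alpha_j)/\lambda\rightsquigarrow0$.

Put $x_i=\mu_n^{\alpha_j}(i)$ for $i\in I_{j\delta}^n$. Given the population, $\#S_n(j\delta,\lambda\alpha_j)$ is a sum of independent Bernoulli variables. Its conditional mean is
$$\sum_i(1-e^{-\lambda x_i})\ge\frac\lambda2\sum_ix_i1_{x_i\le1/\lambda}.$$
Chebyshev's inequality therefore gives $\sum_ix_i1_{x_i\le1/\lambda}\rightsquigarrow0$.

The rest of the mass of $\mu_n^{\alpha_j}$ lies in the sets $i\cap B_{(j+2)\delta}$ with $x_i>1/\lambda$. There are at most $\lambda\mu_n^\alpha(T_n)$ of these, and each has diameter at most $4\delta$. Only finitely many $j$ occur, and $B_\delta$ is one further set of small diameter. This proves (b), so $\mu_n^\alpha$ converges in law for $d_{\rm GP}$.

In particular, $\mu_n^{\restriction R}$ converges in law for each $R$. Since $d_{\rm GV}(\mu_n,\mu_n^{\restriction R})\le e^{-R}$, Lemma 3.1 gives a Gromov-vague limit. We denote it by $\mathbf F_{\nu,\psi}$.

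Now let $D<\infty$, and let $\alpha$ be Lebesgue measure on $(1,2]$. By (F1), $\kappa_0(\lambda\alpha)\ge c\lambda$, where $c=\int_1^2e^{-Dt}dt>0$. Choose $\varepsilon>0$ with $\nu((0,2\varepsilon/c])<1/2$.

Suppose that a subsequence is Gromov-vaguely tight. Its restrictions to $B_2$ are then $d_{\rm GP}$-tight [ALW16, Corollary 4.3]. So there is $M$ such that, with probability at least $3/4$, some $M$ sets of diameter at most $1$ cover all but $\varepsilon$ of $\mu_n^{\restriction2}$. The points of height above $1$ in one such set lie in a single element of $I_0^n$. On this event, $\#S_n(0,\lambda\alpha)$ is at most $M$ plus a Poisson variable of mean at most $\lambda\varepsilon$. For large $\lambda$, this contradicts (4.6). ∎

### 5.2 Local Gromov–Hausdorff–Prokhorov convergence

*Proof of Theorem 2.3(ii). Sufficiency.* Assume Grey's condition and (Ext). Then $D=\infty$. Fix $R,\delta>0$, and let $\alpha_j$ be Lebesgue measure on $((j+1)\delta,(j+2)\delta]$.

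By (Ext), the individuals in $I_{j\delta}^n$ with descendants at time $(j+1)\delta$ form a set of rate $v_\delta$. This set contains $S_n(j\delta,\lambda\alpha_j)$, whose rate is $u_\delta(\kappa_{(j+1)\delta}(\lambda\alpha_j))$. The latter rate tends to $v_\delta$ as $\lambda\to\infty$, since $\int_0^\delta Y_t\,dt>0$ whenever $Y_0>0$. By Lemma 4.4, the two sets agree with probability tending to one, as $n\to\infty$ and then $\lambda\to\infty$.

Take a $\lambda$-sample from $\mu_n^{\restriction R}$, and suppose the two sets agree for every $j$ with $(j+2)\delta\le R$. Let $\sigma\in B_R$ have height in $[(j+2)\delta,(j+3)\delta)$. The element of $I_{j\delta}^n$ containing $\sigma$ then contains a sample point of height at most $(j+2)\delta$. Hence every point of $B_R\setminus B_{2\delta}^\circ$ is within $5\delta$ of the sample.

Together with Lemma 3.2, this shows that the GHP distance from $(B_R,\mu_n^{\restriction R})$ to the rooted sample, equipped with $\hat\mu_{n,\lambda}$, is $\rightsquigarrow0$. The rooted sample converges in law by Theorem 2.2. Lemma 3.1 gives GHP convergence of each ball. A second application gives local GHP convergence of $(T_n,\mu_n)$.

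It remains to check that the limit is minimal. Suppose some $\sigma\in B_R\setminus B_{2\delta}^\circ$ has mass at most $1/\lambda$ within distance $5\delta$. Then the covering event above fails with conditional probability at least $e^{-1}$. The probability that such a point exists therefore vanishes, as $n\to\infty$ and then $\lambda\to\infty$. These lower mass bounds pass to the limit, whose support consequently contains every point other than the root. By part (i), the limit is $\mathbf F_{\nu,\psi}$.

*Necessity.* Suppose that local GHP convergence to a minimal tree holds. Points at height $1$ in different elements of $I_0^n$ are at distance $2$. So the number of initial individuals with descendants at time $1$ is tight. It dominates $\#S_n(0,\lambda\alpha)$, where $\alpha$ is Lebesgue measure on $(1,2]$. Letting $\lambda\to\infty$ in (4.5) and (4.6) shows that $v_1<\infty$, which is Grey's condition.

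Let $E_n$ be the event that an adapted set $A_n\subseteq I_s^n$ has descendants at time $t$. Since $1_{E_n}\ge1-e^{-\lambda Z_t^n(A_n)}$ for every $\lambda$, (A2) gives
$$\liminf_n\Big(\mathbb P(E_n)-\mathbb E\big[1-e^{-v_{t-s}Z_s^n(A_n)}\big]\Big)\ge0 .$$

For the reverse bound, fix $0<\delta<t-s$ and $\varepsilon>0$. We claim that there are $R$ and $\eta>0$ with the following property. For large $n$, with probability at least $1-\varepsilon$, every $i\in I_{t-\delta}^n$ reaching height $t$ satisfies $\mu_n(i\cap B_R)\ge\eta$.

By Skorokhod's representation, it suffices to check this for a deterministic convergent sequence. If it failed, there would be points $\sigma_n$ at height $t$, along a subsequence, whose components have vanishing mass in every fixed ball. Extract a limit point $\sigma$. By minimality, the support of the limiting measure contains a point $\tau$ with $|\sigma\wedge\tau|>t-\delta/2$. For large $n$, all points of $T_n$ sufficiently close to $\tau$ lie in the component of $\sigma_n$. Their mass is bounded away from zero, a contradiction.

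Let $J_n=\int_{t-\delta}^RZ_r^n(A_n)\,dr$. The claim, Proposition 4.2 and (4.5) give
$$\mathbb P(E_n)\le\varepsilon+\frac{\mathbb E[1-e^{-\lambda J_n}]}{1-e^{-\lambda\eta}}\le\varepsilon+\frac{\mathbb E[1-e^{-v_{t-\delta-s}Z_s^n(A_n)}]+o(1)}{1-e^{-\lambda\eta}} .$$
Let $n\to\infty$, then $\lambda\to\infty$, and then $\varepsilon,\delta\to0$. Continuity of $v$ gives (Ext). ∎

### 5.3 Convergence in the sense of mass erasure

*Proof of Theorem 2.3(iii).* Assume $D>0$ and (Tot).

*Step 1: mass far from the root.* The elements of $I_r^n$ hit by a 1-sample from $\mu_n$ form a set $S_n$ of rate $\Phi$. Those hit inside $B_R$ form a subset $S_{n,R}$ of rate $k_{R-r}$, which tends to $\Phi$ by (F3). So Lemma 4.4 applies.

Given the population, $\#S_n$ is a sum of independent Bernoulli variables with total mean $\sum_i(1-e^{-\mu_n(i)})$. Also, the conditional probability that $S_{n,R}\ne S_n$ is at least $1-e^{-\Gamma_{\mu_n}(r,R)}$. We conclude that, for every $r$,
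$$W_{\mu_n}(r)\text{ is tight},\qquad\Gamma_{\mu_n}(r,R)\rightsquigarrow0 . \tag{5.1}$$
If $D=\infty$, part (i) and Lemma 3.5 finish the proof. In Steps 2–4 we take $D<\infty$, and replace $\mu_n$ by a projection that does converge.

*Step 2: projection onto a sample.* Couple the $\lambda$-samples from $\mu_n$, for $\lambda\ge1$, so that they increase with $\lambda$. Let $P_\lambda\mu_n$ be the projection of $\mu_n$ onto the tree spanned by the $\lambda$-sample.

If $i\in I_r^n$ is hit, its mass projects into $i$. Otherwise its mass projects into $B_r$. Thus $P_\lambda\mu_n(B_r)\le P_1\mu_n(B_r)$. The conditional mean of $P_1\mu_n(B_r)$ is
$$\mu_n(B_r)+\sum_{i\in I_r^n}\mu_n(i)e^{-\mu_n(i)}\le W_{\mu_n}(r),$$
where components of infinite mass contribute zero. In particular, $P_1\mu_n(B_r)$ is tight. Since projection lowers heights, we also have
$$W_{P_\lambda\mu_n}(r)\le P_1\mu_n(B_r)+W_{\mu_n}(r),\qquad\Gamma_{P_\lambda\mu_n}(r,R)\le\Gamma_{\mu_n}(r,R). \tag{5.2}$$

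We show that $P_\lambda\mu_n$ converges in law for fixed $\lambda$. Let $P_{\lambda,R}\mu_n$ be the projection of $\mu_n^{\restriction R}$ onto the span of the sample points $\sigma_l$ in $B_R$. Projecting an independent $\lambda'$-sample from $\mu_n^{\restriction R}$ gives a $\lambda'$-sample from $P_{\lambda,R}\mu_n$. If $\bar\tau$ denotes the projection of $\tau$, then, with $\max\emptyset=0$,
$$|\bar\tau|=\max_l|\tau\wedge\sigma_l|,\qquad|\bar\tau\wedge\bar\tau'|=\min(|\tau\wedge\tau'|,|\bar\tau|,|\bar\tau'|).$$
The two samples together form an independently coloured $(\lambda+\lambda')$-sample. So Theorem 2.2 gives condition (a) of Lemma 3.2 for $P_{\lambda,R}\mu_n$. Condition (b) holds because the span consists of a tight number of segments of length at most $R$. Hence $P_{\lambda,R}\mu_n$ converges in law.

Fix $r<R$. Except with conditional probability at most $\lambda\Gamma_{\mu_n}(r,R)$, every element of $I_r^n$ that is hit is hit inside $B_R$. On that event, the restrictions of $P_\lambda\mu_n$ and $P_{\lambda,R}\mu_n$ to $B_r$ differ by a measure of mass $\sum_{i\text{ not hit}}\mu_n(i\setminus B_R)$. This sum has conditional mean at most $\Gamma_{\mu_n}(r,R)$, because $e^{-x}(x-x')\le e^{-x'}-e^{-x}$ for $x\ge x'$. By (5.1) and Lemma 3.1, $P_\lambda\mu_n$ converges in law Gromov-vaguely. Call the limit $\mathbf F^{(\lambda)}$.

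*Step 3: increasing the sampling rate.* Let $\lambda\le\lambda'$. The $\lambda$-projection of any point is an ancestor of its $\lambda'$-projection. If $\sigma$ is an ancestor of $\tau$, every test function in $\|\cdot\|_r$ satisfies $|f(\sigma)-f(\tau)|\le\varphi_r(\sigma)-\varphi_r(\tau)$. Therefore
$$\|P_\lambda\mu_n-P_{\lambda'}\mu_n\|_r\le P_\lambda\mu_n(\varphi_r)-P_{\lambda'}\mu_n(\varphi_r)\le e^{P_1\mu_n(\varphi_r)}\big(e^{-P_{\lambda'}\mu_n(\varphi_r)}-e^{-P_\lambda\mu_n(\varphi_r)}\big).$$
The first factor on the right is tight. The map $\mu\mapsto\mu(\varphi_r)$ is Gromov-vaguely continuous, so $\lim_n\mathbb Ee^{-P_\lambda\mu_n(\varphi_r)}$ exists by Step 2. This limit is bounded and nondecreasing in $\lambda$, so it converges as $\lambda\to\infty$. Lemma 3.3 now gives
$$\lim_{\lambda\to\infty}\ \sup_{\lambda'\ge\lambda}\ \limsup_n\ \mathbb E\,d_{\rm GV}(P_\lambda\mu_n,P_{\lambda'}\mu_n)=0 .$$
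The laws of the $\mathbf F^{(\lambda)}$ are therefore Cauchy. We define $\mathbf F_{\nu,\psi}$ as their limit.

*Step 4: erasure.* Choose $\lambda_n\to\infty$ so slowly that $\mu_n':=P_{\lambda_n}\mu_n\Rightarrow\mathbf F_{\nu,\psi}$. By (5.1), (5.2) and Lemma 3.5, the limit is finite or discretely infinite, and $\mathscr E_h\mu_n'\Rightarrow\mathscr E_h\mathbf F_{\nu,\psi}$.

By Lemma 3.4(i), $R_{\mu_n,h}\cap B_r$ has a tight number of leaves. Each lies outside the span of the sample with conditional probability at most $e^{-\lambda_nh}$. So, with probability tending to one, the span contains $R_{\mu_n,h}\cap B_r$.

The tree $R_{\mu_n',h}$ is the intersection of $R_{\mu_n,h}$ with the span. On the above event, (2.1) thus gives $\mathscr E_h\mu_n'=\mathscr E_h\mu_n$ on $B_r^\circ$. Since $r$ is arbitrary, $\mathscr E_h\mu_n\Rightarrow\mathscr E_h\mathbf F_{\nu,\psi}$.

*The case $D\le0$.* Let $\alpha$ be Lebesgue measure on $(0,R]$. Then $\kappa_0(\alpha)\ge R$ by (F3). The conditional mean of $\#S_n(0,\alpha)$ is at most $\sum_{i\in I_0^n}(1\wedge\mu_n(i))$. Since $R$ is arbitrary, (4.6) forces this sum to tend to infinity in probability. By (2.1),
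$$\mathscr E_h\mu_n(\{\rho\})\ge\sum_{i\in I_0^n}(h\wedge\mu_n(i))-h .$$
So the mass at the root tends to infinity in probability, which rules out tightness. ∎

## 6 Proofs of the applications

### 6.1 Galton–Watson forests

*Proof of Theorem 2.5.* Here $I_t^n$ is generation $\lfloor\gamma_nt\rfloor$, and we use the natural filtration. Grimvall's theorem gives (A1). By the branching property,
$$\mathbb E[e^{-\lambda Z_t^n(A_n)}\mid\mathcal F_s^n]=e^{-u^nZ_s^n(A_n)} .$$
Here $e^{-u^n}$ is the Laplace transform at $\lambda$ of the rescaled size after $\lfloor\gamma_nt\rfloor-\lfloor\gamma_ns\rfloor$ generations, started from $n$ individuals. The CSBP has no fixed discontinuities, so Skorokhod convergence gives $u^n\to u_{t-s}(\lambda)$. This proves (A2).

Extinction probabilities factorize in the same way. They are monotone in the generation, and $v$ is continuous under Grey's condition. Hence (Ext) is equivalent to the stated convergence of $\mathbb P(Z_t^n=0)$.

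Suppose $D>0$. The total progeny of $n$ ancestors is the hitting time of $-n$ by the random walk with steps $\xi_k^n-1$. By (2.2), the rescaled walks converge to the spectrally positive Lévy process $X$. This process is not a subordinator, and it passes below $-1$ immediately after hitting that level. So the total progeny divided by $n\gamma_n$ converges in law, in $[0,\infty]$, to the hitting time $\tau$ of $-1$ by $X$. We have $\mathbb Ee^{-\tau}=e^{-\Phi}$ [K14].

The branching property now gives (Tot), since the portions of the current edges below height $s$ have total mass at most $Z_s^n/\gamma_n$. Apply Theorems 2.2 and 2.3. ∎

### 6.2 The voter model

Write $\beta=\beta_d$ and $\psi(\lambda)=\beta\lambda^2$, so that $v_t=1/(\beta t)$. Let $X_t^n$ give mass $1/m_n$ to $x/\sqrt n$ for each site $x$ holding opinion 1 at time $nt$. Let $p_t$ be the probability that the cluster of one individual survives to time $t$. We use two results.

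- **Cox, Durrett and Perkins** [CDP00, Theorem 1.2]. If $X_0^n$ converges weakly to a finite measure, then $X^n$ converges in law to super-Brownian motion with branching rate $2\beta$. In particular, its total mass converges to the $\psi$-CSBP. When the initial limit is zero, this last statement follows because the total mass is a martingale.
- **Bramson and Griffeath** [BG80]. We have $m_np_{nt}\to v_t$. Conditionally on survival to time $t$, the cluster size multiplied by $p_t$ converges in law to a standard exponential variable as $t\to\infty$.

*Proof of Theorem 2.6.* Fix $\varepsilon\in(0,1)$ and condition on survival to time $\varepsilon n$. Consider the rescaled population from that time onwards, with weights $1/m_n$. Its tree $T_n^\varepsilon$ is obtained by contracting $B_\varepsilon$ to the root and discarding the mass of that ball.

The initial size converges to the exponential law $\nu_\varepsilon$ with mean $\beta\varepsilon$. The size is a nonnegative martingale of bounded mean, so (A1) holds.

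By duality, the mean of the rescaled configuration at a fixed time is $(m_np_{\varepsilon n})^{-1}$ times the law of a diffusively rescaled random walk. These random measures are therefore tight, and so are their restrictions to any adapted sets $A_n$. The descendants of $A_n$ form a voter model started from $A_n$. Applying [CDP00] along subsequences proves (A2).

For (Ext), it likewise suffices to consider deterministic initial sets $A_n$ whose rescaled measures converge, with limiting mass $y$. Split $A_n$ into $K$ parts $A_n^l$ whose sizes differ by at most one. With survival meaning survival for rescaled time $t$,
$$\begin{aligned}0\le\mathbb Ee^{-\lambda Z_t^n(A_n)}-\mathbb P(A_n\text{ dies out})&=\mathbb E\big[e^{-\lambda Z_t^n(A_n)};A_n\text{ survives}\big]\\&\le\sum_l\Big(\mathbb P(A_n^l\text{ survives})-\mathbb E\big[1-e^{-\lambda Z_t^n(A_n^l)}\big]\Big).\end{aligned}$$
By a union bound and the two cited results, the upper limit of the last sum is at most $yv_t-K(1-e^{-yu_t(\lambda)/K})$. This vanishes as $K\to\infty$ and then $\lambda\to\infty$. Hence (Ext) holds.

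Theorem 2.3(ii) gives $T_n^\varepsilon\Rightarrow\mathbf F_{\nu_\varepsilon,\psi}$ in the local GHP topology. Moreover,
$$\mathbb P(\text{height of }T_n^\varepsilon>r)=p_{(\varepsilon+r)n}/p_{\varepsilon n}\longrightarrow\varepsilon/(\varepsilon+r).$$
So the heights are tight, with a continuous limit law. The convergence therefore holds in the GHP topology, and it persists after conditioning on height greater than $1-\varepsilon$.

We next identify the limit. Critical Galton–Watson forests with a fixed offspring law of variance $2\beta$ satisfy our hypotheses with the same $\psi$. By their classical invariance principle [A93, DL02], $\mathbf F_{\nu_\varepsilon,\psi}$ is a Poisson collection of trees with intensity $Y_0\mathbf N$, joined at the root, where $Y_0\sim\nu_\varepsilon$. By the branching property of Lévy trees [DL05], this is also the law obtained by contracting $B_\varepsilon$ under $\mathbf N(\,\cdot\mid\text{height}>\varepsilon)$. We have thus proved the theorem with $B_\varepsilon$ contracted on both sides.

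Contraction changes a tree by at most a constant times $\varepsilon+\mu(B_\varepsilon)$ in GHP distance. Given survival to time $n$, the expected mass of $B_\varepsilon$ is at most $\varepsilon/(m_np_n)$, which tends to $\beta\varepsilon$. The Brownian tree has no mass at its root. Let $\varepsilon\to0$ and apply Lemma 3.1. ∎

### 6.3 Branching Brownian motion with absorption

Call a time $s$ *good* if $Z_s^n$ is tight and $V_s^n\to0$ in probability. Note that $e^{cL}\sim n\ell^3$. At a good time, therefore, $L-\max_ix_i(s)\to\infty$ in probability.

**Lemma 6.1.** *Under the hypotheses of Theorem 2.7, every time is good, and $\sup_{t\le R}Z_t^n$ is tight for every $R$.*

*Proof.* Put $\delta=1/(4\pi^2)$. By the Markov property and iteration, it suffices to prove both claims on $[0,\delta]$, given that time $0$ is good. We may restrict to the event that all initial particles lie below $L$.

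Fix $A\ge2$, put $K=L+A$, and kill particles also at $K$. Define
$$f(x)=\frac{e^{cx}\sin(\pi x/K)}{n\ell^2},\qquad\gamma=\frac{\pi^2}2(L^{-2}-K^{-2}).$$
Then $\frac12f''-cf'+f=\gamma f$. So, given the initial configuration,
$$M_t=e^{-\gamma\ell^3t}\sum_if(x_i(t))$$
is a nonnegative martingale for the killed system. Using $\ell\le\sqrt2L$ and $|\sin(\pi x/K)-\sin(\pi x/L)|\le\pi A/K$ on $[0,L]$, we get
$$\gamma\ell^3\delta\le A/\sqrt2,\qquad M_0\le Z_0^n+\sqrt2\,\pi A\,V_0^n .$$
Also, $f(K-1)\to\sqrt2\,\pi e^{\sqrt2(A-1)}$, which exceeds $e^{\sqrt2A}$.

For large $n$, if a particle reaches $K-1$ by time $\delta$, then $\sup_{t\le\delta}M_t\ge e^{A/\sqrt2}$. By the maximal inequality, this has probability at most $\mathbb E[1\wedge e^{-A/\sqrt2}M_0]$. The bound vanishes as $n\to\infty$ and then $A\to\infty$. It therefore suffices to prove the claims for the killed system with $A$ fixed.

On $[0,L]$ we have $\sin(\pi x/L)\le(K/L)\sin(\pi x/K)$. Thus $Z_t^n\le2e^{A/\sqrt2}M_t$ for $t\le\delta$ and large $n$. The maximal inequality gives tightness of the supremum.

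Finally, let $t'\ge K^2$. By the sine expansion of the heat kernel, Brownian motion started at $x$ stays in $(0,K)$ up to time $t'$ with probability at most $Ce^{-\pi^2t'/(2K^2)}\sin(\pi x/K)$. Take $t'=\ell^3t$ with $t\in(0,\delta]$. The many-to-one formula and Girsanov's theorem give, for large $n$,
$$\mathbb E[V_t^n\mid\mathcal F_0^n]\le Ce^{A/\sqrt2}M_0/\ell .$$
The right side tends to zero in probability, so $t$ is good. ∎

*Proof of Theorem 2.7.* A particle at $x\le L$ has weight at most $C(L-x)e^{-c(L-x)}$. The largest weight therefore vanishes at good times, and Lemma 6.1 gives (A1).

Let $A_n\subseteq I_s^n$ be adapted. Its descendants form a branching Brownian motion with absorption. Its contribution to $V_s^n$ tends to zero, and $Z_s^n(A_n)$ is tight. Apply [BBS13, Proposition 1] along any subsequence on which $Z_s^n(A_n)$ converges in law. This gives (A2).

Neveu's mechanism is conservative and has $D=\infty$, so Theorem 2.3(i) applies. ∎
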